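\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mtp}{\otimes_{\max}}
\newcommand{\ctp}{\otimes_{\mathrm c}}
\DeclareMathOperator{\omin}{OMIN}
\DeclareMathOperator{\omax}{OMAX}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Inductive limits of operator systems]{A short proof of the commutation theorem for inductive limits of operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mawhinney and Todorov that inductive limits of operator systems, with arbitrary unital completely positive connecting maps, commute with the maximal tensor product. It rests on one lemma: the inductive limit is universal for completely positive maps that need not be unital. The same lemma gives their other commutation theorems, four of them under weaker hypotheses. We also correct their isomorphism theorem for Cantor graph operator systems, and prove it together with their version of Glimm's Theorem.
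\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Inductive limits have been a basic source of C*-algebras since the work of Glimm \cite{Glimm}. Kirchberg \cite{Kirchberg} carried the construction over to complete operator systems. The tensor theory of operator systems \cite{KPTT1}, however, is formulated without completeness, and the corresponding theory of inductive limits is due to Mawhinney and Todorov \cite{MT}.

The central section of \cite{MT} constructs the limit and shows that it commutes with the standard operations on operator systems. We take as its main theorem the identity
\begin{equation}\label{eq_main}
\varinjlim\,(\cl S_k\mtp\cl T)=(\varinjlim\cl S_k)\mtp\cl T,
\end{equation}
valid for every operator system $\cl T$ and all unital completely positive connecting maps \cite[Theorem 4.35]{MT}. The case of embeddings appears in Li \cite{Li}, and Luthra and Kumar \cite{LK} treat the minimal and the commuting tensor products of complete operator systems. The only proof of (\ref{eq_main}) in full generality that we know of is the original one. There the limit is reached through ordered and matrix ordered *-vector spaces and an Archimedeanisation, so that positivity involves correction terms from a null space. The two sides of (\ref{eq_main}) are then identified as vector spaces, using a norm formula, cross norm estimates and slice maps. Finally, the transported cones are shown to satisfy the axioms of a tensor product, and to be the maximal ones.

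Our aim is to show that these steps can be omitted. If $Q$ is a positive matrix over $\cl T$ and $\rho$ is completely positive on $\cl S_k\mtp\cl T$, then $x\mapsto\rho(x\otimes Q)$ is completely positive on $\cl S_k$, although not unital. Once such maps are known to pass to the limit, (\ref{eq_main}) takes a few lines. The whole proof, including the existence of the limit, consists of Lemma \ref{l_univ} and Theorems \ref{th_exist} and \ref{th_max}. It uses only elementary C*-algebra theory, the Choi--Effros Theorem and the definition of $\mtp$.

Both of our tools are borrowed. Placing a limit inside $\prod\cl A_m/\bigoplus\cl A_m$ is the method of Blackadar and Kirchberg \cite{BK}; it is applied to operator systems, with complete limits, by Courtney, Galke, van Luijk and Stottmeister \cite[Section 2.2]{CGLS}. Fixing one variable is the classical way to see that tensor products of modules preserve direct limits, and its use for completely positive maps goes back to Lance \cite{Lance}. What we contribute is the observation that the two can be combined as soon as unitality is dropped from the universal property.

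Section \ref{s_prel} lists the facts that we quote. In Section \ref{s_lim} we prove (\ref{eq_main}) and then the other commutation theorems of \cite{MT}. For the commuting tensor product, $\omin$, the universal C*-algebra and quotients, commutation turns out to hold without the additional hypotheses made there. Section \ref{s_graph} gives direct proofs of the results of \cite{MT} on graph operator systems. One implication of the isomorphism theorem is false as stated; we prove a corrected form and give a counterexample to the original. We do not revisit the non-Archimedean categories or operator C*-systems. All references to \cite{MT} are to its arXiv version.

\section{Preliminaries}\label{s_prel}

This section fixes notation and states the standard results used below.

\subsection{Operator systems}
Operator systems are not assumed complete. By the Choi--Effros Theorem \cite{CE}, each of them is a unital selfadjoint subspace of a unital C*-algebra; its positive cones are therefore closed and spanning. We write $e$ for the unit at every matrix level, and use one letter for a linear map and its entrywise extensions to matrices. Unital completely positive (\emph{ucp}) maps are the same as unital complete contractions \cite[Chapter 3]{Paulsen}. We write $x\gg0$ if $x\geq\delta e$ for some $\delta>0$; ucp maps preserve this relation.

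Given unital C*-algebras $\cl A_m$, $m\in\bb N$, let $\cl C=\prod\cl A_m/\bigoplus\cl A_m$ be the C*-algebra of bounded sequences modulo null sequences. The class $[a_m]$ of a sequence does not depend on any finite set of its terms. For a bounded sequence of matrices $a_m\in M_n(\cl A_m)$ we have $\|[a_m]\|=\limsup\|a_m\|$ and, if the $a_m$ are hermitian,
\begin{equation}\label{eq_eventual}
[a_m]\gg0\quad\Longrightarrow\quad a_m\geq0\ \text{ for all large }m.
\end{equation}
Indeed, if $[a_m]-\delta e=[b_m^*b_m]$ then eventually $\|a_m-\delta e-b_m^*b_m\|\leq\delta$, and so $a_m\geq b_m^*b_m$.

\subsection{Tensor products}\label{ss_tens}
We follow \cite{KPTT1}. All tensor products of $\cl S$ and $\cl T$ live on the algebraic tensor product $\cl S\odot\cl T$. A tensor product is \emph{functorial} if tensor products of ucp maps are ucp, and \emph{injective} if the same is true of unital complete order embeddings. The minimal tensor product has both properties, and the next two are functorial.

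A matrix $u$ over $\cl S\mtp\cl T$ is positive if, for each $\varepsilon>0$, one can write $u+\varepsilon e=\alpha(P\otimes Q)\alpha^*$, with $P\in M_p(\cl S)^+$, $Q\in M_q(\cl T)^+$ and $\alpha$ a scalar matrix. For a linear map $\theta$ from $\cl S\mtp\cl T$ into an operator system we then have $\theta(u)+\varepsilon\theta(e)=\alpha\,\theta(P\otimes Q)\,\alpha^*$. Hence $\theta$ is completely positive provided that
\begin{equation}\label{eq_jcp}
\theta(P\otimes Q)\geq0\quad\text{for all positive matrices }P\text{ and }Q.
\end{equation}

The \emph{universal C*-algebra} $C_u^*(\cl S)$ is generated by $\cl S$, and each ucp map from $\cl S$ into a unital C*-algebra extends to a *-homomorphism on it \cite{KW}. The commuting tensor product $\cl S\ctp\cl T$ is the copy of $\cl S\odot\cl T$ in the maximal C*-tensor product of $C_u^*(\cl S)$ and $C_u^*(\cl T)$ \cite[Section 6]{KPTT1}. Thus, if $f$ and $g$ are ucp maps from $\cl S$ and $\cl T$ into a C*-algebra and their ranges commute, then $x\otimes t\mapsto f(x)g(t)$ is ucp on $\cl S\ctp\cl T$.

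\subsection{$\omin$, $\omax$ and quotients}
Every Archimedean order unit (AOU) space $V$ has a unital order embedding into a commutative C*-algebra \cite[Theorem 5.2]{PT}. It underlies two distinguished operator systems \cite{PTT}. A matrix $(x_{i,j})$ over $\omin(V)$ is positive if $\sum\bar\lambda_i\lambda_jx_{i,j}\in V^+$ for all scalars $\lambda_i$. So positive maps between such systems are completely positive, and evaluation at points shows that every operator subsystem of a commutative C*-algebra is of this form. On $\omax(V)$, every positive map into an operator system is completely positive \cite[Theorem 3.22]{PTT}.

A \emph{kernel} in $\cl S$ is the null space $J$ of a ucp map. The space $\cl S/J$ is then an operator system, the quotient map is ucp, and ucp maps vanishing on $J$ descend to ucp maps on $\cl S/J$ \cite[Section 3]{KPTT2}. All we need to know about \emph{completely biproximinal} kernels is that they satisfy $\|x+J\|=\dist(x,J)$, which is part of the definition used in \cite{MT}.

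\section{Inductive limits of operator systems}\label{s_lim}

Throughout this section, $\phi_k:\cl S_k\to\cl S_{k+1}$, $k\in\bb N$, are ucp maps between operator systems. If $x$ is a matrix over $\cl S_k$ and $m\geq k$, we write $x_m$ for its image over $\cl S_m$. Maps $\rho_k:\cl S_k\to\cl R$ are \emph{compatible} if $\rho_{k+1}\circ\phi_k=\rho_k$ for all $k$. An \emph{inductive limit} is a compatible family of ucp maps into an operator system through which every other such family factors by a unique ucp map. It is unique up to unital complete order isomorphism.

\subsection{The construction}
Consider the following conditions on a compatible family of ucp maps $\rho_k:\cl S_k\to\cl R$:
\begin{itemize}
\item[(L1)] $\cl R=\bigcup_k\rho_k(\cl S_k)$;
\item[(L2)] if $x$ is a hermitian matrix over $\cl S_k$ and $\rho_k(x)\gg0$, then $x_m\geq0$ for some $m\geq k$.
\end{itemize}

\begin{lemma}\label{l_univ}
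Assume {\rm (L1)} and {\rm (L2)}. Let $\psi_k:\cl S_k\to\cl R'$ be compatible completely positive maps into an operator system, not necessarily unital. Then there is a unique completely positive map $\psi:\cl R\to\cl R'$ with $\psi\circ\rho_k=\psi_k$ for all $k$. In particular, $(\cl R,\{\rho_k\})$ is an inductive limit.
\end{lemma}

\begin{proof}
Let $x\in M_n(\cl S_k)$ be hermitian, with $\rho_k(x)\geq0$. For $\varepsilon>0$, condition (L2) applied to $x+\varepsilon e$ gives $m$ such that
$$\psi_k(x)+\varepsilon\psi_k(e)=\psi_m(x_m+\varepsilon e)\geq0.$$
Hence $\psi_k(x)\geq0$. Applying this to $\pm\operatorname{Re}y$ and $\pm\operatorname{Im}y$, for $y\in\ker\rho_k$, shows that $\ker\rho_k\subseteq\ker\psi_k$. Since the ranges of the $\rho_k$ increase to $\cl R$, there is a unique linear map $\psi$ with $\psi\circ\rho_k=\psi_k$ for all $k$. Every positive matrix over $\cl R$ equals $\rho_k(x)$ for some $k$ and $x$, and we may replace $x$ by $\operatorname{Re}x$. Thus $\psi$ is completely positive. It is unital if the $\psi_k$ are.
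\end{proof}

Choose unital C*-algebras $\cl A_m$ containing $\cl S_m$ as operator subsystems, and let $\cl C=\prod\cl A_m/\bigoplus\cl A_m$. For $x\in\cl S_k$, set
$$\phi_{k,\infty}(x)=x_\infty=[x_m]\in\cl C,\qquad\text{and let}\quad\cl S_\infty=\bigcup_k\phi_{k,\infty}(\cl S_k).$$

\begin{theorem}\label{th_exist}
The pair $(\cl S_\infty,\{\phi_{k,\infty}\})$ satisfies {\rm (L1)} and {\rm (L2)}, and hence is an inductive limit. Moreover, $\|x_\infty\|=\lim_m\|x_m\|$ for every matrix $x$ over $\cl S_k$.
\end{theorem}

\begin{proof}
The map $x\mapsto(0,\dots,0,x_k,x_{k+1},\dots)$ is completely positive, and so is $\phi_{k,\infty}$. As initial terms are ignored in $\cl C$, the maps $\phi_{k,\infty}$ are unital and compatible. Thus $\cl S_\infty$ is an increasing union of operator subsystems of $\cl C$, and (L1) holds. Condition (L2) is (\ref{eq_eventual}). The norm formula holds because $\|x_m\|$ is non-increasing.
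\end{proof}

\begin{remark}\label{r_aou}
The proof of Lemma \ref{l_univ} treats one matrix size at a time. For $n=1$ it applies to positive maps into an AOU space. So $\cl S_\infty$ is also the inductive limit of the $\cl S_k$ in the category of AOU spaces and unital positive maps.
\end{remark}

\subsection{Inductive limits and tensor products}
Fix an operator system $\cl T$. We say that a functorial tensor product $\mu$ \emph{commutes with the limit} if the maps
$$\phi_{k,\infty}\otimes\id:\cl S_k\otimes_\mu\cl T\to\cl S_\infty\otimes_\mu\cl T$$
form an inductive limit of the system $(\cl S_k\otimes_\mu\cl T,\phi_k\otimes\id)$. These maps are always ucp and compatible, and they satisfy (L1). We now prove the main theorem.

\begin{theorem}\label{th_max}
The maximal tensor product commutes with the limit. Thus $\varinjlim(\cl S_k\mtp\cl T)$ and $(\varinjlim\cl S_k)\mtp\cl T$ are unitally completely order isomorphic, by the canonical map.
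\end{theorem}

\begin{proof}
Let $\rho_k:\cl S_k\mtp\cl T\to\cl R$ be compatible ucp maps, and let $Q\in M_q(\cl T)^+$. The maps $x\mapsto\rho_k(x\otimes Q)$ from $\cl S_k$ to $M_q(\cl R)$ are compatible. They are completely positive, since $P\otimes Q\geq0$ whenever $P\geq0$. By Lemma \ref{l_univ} and Theorem \ref{th_exist}, there is a completely positive map $\theta_Q:\cl S_\infty\to M_q(\cl R)$ with
$$\theta_Q(x_\infty)=\rho_k(x\otimes Q),\qquad x\in\cl S_k,\ k\in\bb N.$$
As $\cl T^+$ spans $\cl T$, the case $q=1$ shows that, for every $t\in\cl T$, the element $\rho_k(x\otimes t)$ depends only on $x_\infty$ and $t$. The dependence is bilinear, so
$$\theta(x_\infty\otimes t)=\rho_k(x\otimes t)$$
defines a unital linear map $\theta:\cl S_\infty\mtp\cl T\to\cl R$. It is the only linear map with $\theta\circ(\phi_{k,\infty}\otimes\id)=\rho_k$ for all $k$. If $P$ and $Q$ are positive matrices over $\cl S_\infty$ and $\cl T$, then $\theta(P\otimes Q)=\theta_Q(P)\geq0$. By (\ref{eq_jcp}), $\theta$ is completely positive.
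\end{proof}

The next result is \cite[Theorem 4.33]{MT}; it covers the minimal tensor product.

\begin{theorem}
If each $\phi_k$ is a complete order embedding, then every injective functorial tensor product commutes with the limit.
\end{theorem}

\begin{proof}
By the norm formula, $\phi_{k,\infty}$ is a unital complete isometry, that is, a complete order embedding. So is $\phi_{k,\infty}\otimes\id$. Hence (L2) holds with $m=k$, and Lemma \ref{l_univ} applies.
\end{proof}

In \cite[Theorem 4.39]{MT}, the following is stated under the assumption that all $\phi_k$ and all $\phi_k\otimes\id$ are complete order embeddings. Our proof adapts the familiar argument for the maximal C*-tensor product.

\begin{theorem}\label{th_c}
The commuting tensor product commutes with the limit.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th_exist} to the system $(\cl S_k\ctp\cl T)$, taking for $\cl A_m$ the maximal C*-tensor product of $C_u^*(\cl S_m)$ and $C_u^*(\cl T)$. We obtain ucp maps $\rho_k:\cl S_k\ctp\cl T\to\cl C$ that satisfy (L2). The compatible maps $x\mapsto\rho_k(x\otimes e)$ induce a ucp map $f:\cl S_\infty\to\cl C$. Set $g(t)=\rho_1(e\otimes t)$. Then
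$$f(x_\infty)g(t)=g(t)f(x_\infty)=[x_m\otimes t]=\rho_k(x\otimes t).$$
By Subsection \ref{ss_tens}, there is a ucp map $\theta$ on $\cl S_\infty\ctp\cl T$ with $\theta\circ(\phi_{k,\infty}\otimes\id)=\rho_k$. Since $\theta$ preserves $\gg$, the maps $\phi_{k,\infty}\otimes\id$ inherit (L2) from the $\rho_k$, and Lemma \ref{l_univ} applies.
\end{proof}

\subsection{Inductive limits of $\omin$, $\omax$ and universal C*-algebras}
The results of this subsection contain \cite[Theorems 4.20, 4.21 and 4.24]{MT}, the first and the last of which assume that the connecting maps are embeddings. For $\omax$ and $C_u^*$ we use the usual argument that left adjoints preserve colimits, as is done for $\omax$ in \cite{MT}.

\begin{theorem}
Every inductive system $(V_k,\phi_k)$ of AOU spaces has an inductive limit $V_\infty$, and
$$\varinjlim\omin(V_k)=\omin(V_\infty),\qquad\varinjlim\omax(V_k)=\omax(V_\infty).$$
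\end{theorem}

\begin{proof}
Apply Theorem \ref{th_exist} to $\cl S_k=\omin(V_k)$, with every $\cl A_k$ commutative. By Remark \ref{r_aou}, the AOU space $V_\infty$ underlying $\cl S_\infty$ is the limit of the $V_k$. Since $\cl C$ is commutative, $\cl S_\infty=\omin(V_\infty)$.

Compatible ucp maps $\omax(V_k)\to\cl R$ are the same as compatible unital positive maps $V_k\to\cl R$. They factor through a unique unital positive map on $V_\infty$, that is, through a unique ucp map on $\omax(V_\infty)$.
\end{proof}

\begin{theorem}
The C*-algebra $C_u^*(\cl S_\infty)$ is the inductive limit of the $C_u^*(\cl S_k)$ in the category of unital C*-algebras.
\end{theorem}

\begin{proof}
Compatible unital *-homomorphisms $C_u^*(\cl S_k)\to\cl B$ correspond, by restriction, to compatible ucp maps $\cl S_k\to\cl B$. These correspond to ucp maps $\cl S_\infty\to\cl B$, and hence to unital *-homomorphisms $C_u^*(\cl S_\infty)\to\cl B$.
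\end{proof}

\subsection{Quotients of inductive limits}
Let $J_k\subseteq\cl S_k$ be kernels such that $\phi_k(J_k)\subseteq J_{k+1}$, and set $J_0=\bigcup_k\phi_{k,\infty}(J_k)$. The operator systems $\cl S_k/J_k$ form an inductive system, and the quotient maps $q_k$ induce a ucp surjection $q:\cl S_\infty\to\varinjlim(\cl S_k/J_k)$ that vanishes on $J_0$. The biproximinal case of the next theorem is \cite[Lemma 4.27 and Theorem 4.28]{MT}, and the closing estimate is taken from there.

\begin{theorem}
The space $J=\ker q$ is the smallest kernel containing $J_0$, and $q$ induces a unital complete order isomorphism $\cl S_\infty/J\to\varinjlim(\cl S_k/J_k)$. If each $J_k$ is completely biproximinal, then $J$ is the closure of $J_0$ in $\cl S_\infty$.
\end{theorem}

\begin{proof}
Let $\gamma$ be a ucp map on $\cl S_\infty$ that vanishes on $J_0$. The maps $\gamma\circ\phi_{k,\infty}$ descend to compatible ucp maps on $\cl S_k/J_k$, so $\gamma=\gamma'\circ q$ for a ucp map $\gamma'$. In particular, $J\subseteq\ker\gamma$. When $\gamma$ is the quotient map onto $\cl S_\infty/J$, the map $\gamma'$ is inverse to the ucp bijection induced by $q$.

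In the biproximinal case, for $x\in\cl S_k$,
$$\dist(x_\infty,J_0)\leq\dist(x_m,J_m)=\|q_m(x_m)\|\longrightarrow\|q(x_\infty)\|.$$
So $J_0$ is dense in the closed subspace $J$.
\end{proof}

\section{Inductive limits of graph operator systems}\label{s_graph}

We turn to \cite[Section 6]{MT}, which extends results of Ortiz and Paulsen \cite{OP} on finite graphs. The framework of topological relations is Power's \cite{Power}. Working with matrices on $\ell^2(X)$ lets us avoid his isomorphism theorems, on which the proofs in \cite{MT} depend.

\subsection{Cantor graphs and the C*-envelope}
Let $X=\prod_{i\in\bb N}F_i$, where the $F_i$ are finite non-empty sets. For words $u,v\in F_1\times\dots\times F_k$, put
$$E_{u,v}=\Big\{(uz,vz):z\in\prod_{i>k}F_i\Big\}\subseteq X\times X.$$
Any two of these sets are nested or disjoint. They form a base of compact open sets for a Hausdorff topology on their union $R$. A \emph{Cantor graph} is an open, reflexive and symmetric subset of $R$; it always carries the topology of $R$.

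We identify an operator $a$ on $\ell^2(X)$ with its matrix $a(x,y)=\langle a\delta_y,\delta_x\rangle$. Let $e_{u,v}$ be the operator whose matrix is the indicator of $E_{u,v}$. For words of length $k$ these are the matrix units of a full matrix algebra $\cl A_k$, with diagonal $\cl D_k$. Then $\cl A=\overline{\bigcup_k\cl A_k}$ is the general UHF algebra, and $\cl D=\overline{\bigcup_k\cl D_k}=C(X)$ is its canonical masa. By uniform approximation, the matrix of any $a\in\cl A$ vanishes off $R$ and is continuous on $R$. Hence $\supp a=\{(x,y):a(x,y)\neq0\}$ is an open subset of $R$.

A \emph{graph operator system} in $\cl A_k$ is an operator subsystem spanned by some of the matrix units of $\cl A_k$; it contains $\cl D_k$ and is a $\cl D_k$-bimodule. For a Cantor graph $P$, let $\cl S(P)$ be the closed span of $\{e_{u,v}:E_{u,v}\subseteq P\}$. Note that $P$ is the union of the supports of the elements of $\cl S(P)$.

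\begin{lemma}\label{l_graph}
Let $\cl S_k\subseteq\cl A_k$ be an increasing sequence of graph operator systems, with union $\cl S_\infty$, and let $P=\bigcup\{E_{u,v}:e_{u,v}\in\cl S_\infty\}$. Then $P$ is a Cantor graph, and $\cl S_\infty$ is the space of locally constant, compactly supported functions on $P$, extended by zero. In particular, $\overline{\cl S_\infty}=\cl S(P)$. Every Cantor graph arises in this way.
\end{lemma}

\begin{proof}
Clearly $P$ is a Cantor graph and the elements of $\cl S_\infty$ are functions of the stated kind. If $e_{u,v}\in\cl S_\infty$ then $e_{uw,vw}=e_{uw,uw}e_{u,v}\in\cl S_\infty$, so the sets $E_{u,v}$ with $e_{u,v}\in\cl S_\infty$ form a base for $P$. A compact open subset of $P$ is therefore a finite disjoint union of them, and its indicator lies in $\cl S_\infty$. Such indicators span the functions in question. For the last claim, given $P$, let $\cl S_k$ be spanned by the matrix units of $\cl A_k$ supported in $P$.
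\end{proof}

We say that such a sequence $(\cl S_k)$ \emph{defines} $P$; by Lemma \ref{l_univ}, its union is its inductive limit. Every closed $\cl D$-bimodule $\cl S\subseteq\cl A$ is the closure of $\bigcup_k(\cl S\cap\cl A_k)$ \cite[Theorem 4.7]{Power}. So the spaces $\cl S(P)$ are exactly the closed operator subsystems of $\cl A$ that are $\cl D$-bimodules, which is the class considered in \cite{MT}.

Recall that the C*-envelope $C_e^*(\cl S)$ is generated by $\cl S$, and that any C*-algebra generated by a copy of $\cl S$ maps onto it by a *-homomorphism fixing $\cl S$ \cite{Hamana}. The next result is \cite[Theorem 6.8]{MT}. We use the standard argument for ideals of AF algebras; a different short proof, which also gives hyperrigidity, is in \cite{BFKLTS}.

\begin{theorem}\label{th_env}
The C*-algebra generated by $\cl S(P)$ in $\cl A$ is its C*-envelope.
\end{theorem}

\begin{proof}
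Let $(\cl S_k)$ define $P$, and let $\pi:C^*(\cl S(P))\to C_e^*(\cl S(P))$ be the canonical surjection. The kernel of $\pi$ in the finite dimensional algebra $C^*(\cl S_k)$ is generated by a central projection $p$. Since $p\in\cl A_k$ commutes with $\cl D_k$, it lies in $\cl D_k\subseteq\cl S(P)$, where $\pi$ is injective. So $p=0$, and $\pi$ is isometric on the dense subalgebra $\bigcup_kC^*(\cl S_k)$.
\end{proof}

\subsection{The isomorphism theorem and Glimm's Theorem}
The masa determines the moduli of the matrix entries, as follows.

\begin{lemma}\label{l_entry}
For $a\in\cl A$ and $x,y\in X$,
$$|a(x,y)|=\inf\{\|cad\|:c,d\in\cl D,\ c(x)=d(y)=1\}.$$
\end{lemma}

\begin{proof}
For such $c$ and $d$ we have $(cad)(x,y)=a(x,y)$, so $|a(x,y)|\leq\|cad\|$. Let $u_m$ and $v_m$ be the initial words of $x$ and $y$ of length $m$. If $a$ is a matrix unit, then $e_{u_m,u_m}\,a\,e_{v_m,v_m}=a(x,y)e_{u_m,v_m}$ for large $m$. By linearity and density, $\|e_{u_m,u_m}\,a\,e_{v_m,v_m}\|\to|a(x,y)|$ for all $a\in\cl A$.
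\end{proof}

Let $X'$, $\cl A'$, $\cl D'$ be a second set of data as above. The following theorem contains \cite[Theorem 6.16]{MT} and the corrected form of \cite[Theorem 6.15]{MT}.

\begin{theorem}\label{th_iso}
Let $(\cl S_k)$ and $(\cl S'_k)$ define Cantor graphs $P$ on $X$ and $P'$ on $X'$. These conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item there is a homeomorphism $h:X\to X'$ such that $h\times h$ restricts to a homeomorphism of $P$ onto $P'$;
\item there is a unital complete order isomorphism $\Phi:\cl S(P)\to\cl S(P')$ with $\Phi(\cl D)=\cl D'$;
\item there are indices $1=m_0<m_1<\cdots$ and $n_1<n_2<\cdots$, and ucp maps $\alpha_k:\cl S_{m_{k-1}}\to\cl S'_{n_k}$ and $\beta_k:\cl S'_{n_k}\to\cl S_{m_k}$ taking diagonal matrices to diagonal matrices, such that $\beta_k\circ\alpha_k$ and $\alpha_{k+1}\circ\beta_k$ are the inclusion maps.
\end{enumerate}
\end{theorem}

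\begin{proof}
(i)$\Rightarrow$(iii) Let $U$ be the unitary with $U\delta_x=\delta_{h(x)}$. Conjugation by $U$ transports matrices along $h\times h$. It thus preserves diagonal matrices and, by Lemma \ref{l_graph}, maps $\bigcup_k\cl S_k$ onto $\bigcup_k\cl S'_k$. As all $\cl S_k$ and $\cl S'_k$ are finite dimensional, we can choose $n_1,m_1,n_2,\dots$ in turn so that $U\cl S_{m_{k-1}}U^*\subseteq\cl S'_{n_k}$ and $U^*\cl S'_{n_k}U\subseteq\cl S_{m_k}$. Take these conjugations for $\alpha_k$ and $\beta_k$.

(iii)$\Rightarrow$(ii) On $\cl S_{m_{k-1}}$ we have $\alpha_{k+1}=\alpha_{k+1}\circ\beta_k\circ\alpha_k=\alpha_k$; likewise, $\beta_{k+1}$ extends $\beta_k$. We obtain mutually inverse ucp maps between the two unions, preserving the diagonals. They extend to the closures by continuity.

(ii)$\Rightarrow$(i) By Theorem \ref{th_env}, $\Phi$ extends to a *-isomorphism of the generated C*-algebras. By Gelfand duality, there is a homeomorphism $h$ with $\Phi(d)=d\circ h^{-1}$, $d\in\cl D$. Lemma \ref{l_entry} now gives
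$$|\Phi(a)(h(x),h(y))|=|a(x,y)|,\qquad a\in\cl S(P).$$
If $E_{u,v}\subseteq P$, it follows that $(h\times h)(E_{u,v})=\supp\Phi(e_{u,v})$, an open subset of $P'$. So $h\times h$ is an open map of $P$ into $P'$. The same argument applies to $\Phi^{-1}$ and $h^{-1}$.
\end{proof}

\begin{remark}
In \cite[Theorem 6.15]{MT}, condition (i) asks only that the homeomorphism $h$ satisfy $(h\times h)(P)=P'$. This does not imply (ii).

Let $X=\{0,1\}^{\bb N}$ and $o=000\cdots$. Each $z\neq o$ has a unique form $0^r1stw$, with $r\geq0$, $s,t\in\{0,1\}$ and $w\in X$. Put $s(z)=s$, and let $\sigma z$ and $\tau z$ be obtained from $z$ by changing the digit $s$ and the digit $t$, respectively. With $\sigma o=o$, the involution $\sigma$ is a homeomorphism. For $c\in\{0,1\}$, let $P_c$ be the reflexive symmetric relation with edges
\begin{gather*}
(0z,1z)\ \text{ and }\ (0z,1\sigma z)\quad\text{for all }z,\\
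(0z,0\tau z)\ \text{ if }s(z)=0,\qquad(1z,1\tau z)\ \text{ if }s(z)=c.
\end{gather*}
The edges $(0z,1z)$ form $E_{0,1}$. Every other edge has $z\neq o$, and the rule producing it reads and changes only finitely many digits. So $P_c$ is open, and is a Cantor graph. The homeomorphism $0z\mapsto0z$, $1z\mapsto1\sigma z$ carries $P_0$ onto $P_1$.

Ignoring loops, the only vertices of degree one in either graph are $0o$ and $1o$. For $z\neq o$, the degrees of $0z$ and $1z$ are equal in $P_0$ and different in $P_1$. A map $h\times h:P_0\to P_1$ as in Theorem \ref{th_iso}(i) would send $(0o,1o)$ to itself or to its reverse. By continuity, it would send $(0z,1z)$ into $E_{0,1}\cup E_{1,0}$ for some $z\neq o$, which is impossible since $h$ preserves degrees. Hence (i) fails, and so does (ii).
\end{remark}

\end{document}
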